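\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Bilinear square functions for arbitrary intervals]{Sharp bounds for smooth bilinear square functions associated with arbitrary intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest norm from $L^p\times L^q$ to $L^r$ of a smooth bilinear square function built on $N$ disjoint intervals is shown to be of order $\sqrt{\log N}$ for all $p,q\in[2,\infty]$ with $1<r<\infty$, and of order $\log N$ for $p=q=2$. This proves a conjecture of Bernicot and shows that the bilinear Rubio de Francia inequality without loss is false. We also find the optimal hypothesis on the lengths of the intervals.
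\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The model for the questions studied here is a linear inequality. Write $\pi_\omega$ for the Fourier projection on an interval $\omega$. After the work of Littlewood and Paley on dyadic intervals and of Carleson on unit intervals, Rubio de Francia removed every condition on lengths and positions.

\begin{theorem}[\cite{RF}]
If $2\le p<\infty$ and $\Omega$ is a collection of disjoint intervals, then $\|(\sum_{\omega\in\Omega}|\pi_\omega f|^2)^{1/2}\|_p\le C_p\|f\|_p$.
\end{theorem}

In the bilinear theory an interval is replaced by a strip, as for the bilinear Hilbert transform. Call $\chi_\omega$ \emph{adapted} to $\omega$ if it is smooth, supported in $\omega$, and $\|\chi_\omega^{(j)}\|_\infty\le C_j|\omega|^{-j}$ for all $j\geq0$. Put
\begin{gather*}
T_\omega(f,g)(x)=\iint \hat f(\xi)\hat g(\eta)\chi_\omega(\xi-\eta)e^{2\pi ix(\xi+\eta)}\,d\xi\, d\eta,\\
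S_\Omega(f,g)=\Big(\sum_{\omega\in\Omega}|T_\omega(f,g)|^2\Big)^{1/2}.
\end{gather*}
Exponents are always related by $1/r=1/p+1/q$. Lacey \cite{L} bounded $S_\Omega$ for the intervals $[n,n+1]$ and $r=2$; other exponents were reached in \cite{MS,RS}. The condition $p,q\ge2$ is necessary already for these intervals \cite{B1}. The paper \cite{B1} also treats non-smooth cutoffs for equidistant intervals of equal length. Bernicot and Shrivastava allowed arbitrary positions.

\begin{theorem}[\cite{BS}]\label{thm:BS}
Assume that $\sum_{\omega}\one_{2\omega}\lesssim1$ and that all the lengths $|\omega|$ are comparable. Then $S_\Omega$ maps $L^p\times L^q$ to $L^r$ for $p,q,r'\in[2,\infty]$.
\end{theorem}

The first result for arbitrary lengths is recent.

\begin{theorem}[\cite{B2}]\label{thm:B}
For $N$ disjoint intervals, $p,q\in[2,\infty)$ and $\epsilon>0$, the norm of $S_\Omega$ from $L^p\times L^q$ to $L^r$ is $O(N^\epsilon)$ if $r\le2$, and $O(N^{1/2-1/r+\epsilon})$ if $r>2$.
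\end{theorem}

Bernicot conjectured in \cite{B2} that the bound $N^\epsilon$ holds for all $p,q\in[2,\infty)$, and suggested that there may be no loss at all. We prove the conjecture, show that a loss is unavoidable, and determine it. It is measured by the following quantity.

\begin{definition}
$L(\Omega)$ is the least integer $L\ge1$ such that, after at most $2^L$ intervals are discarded, the remaining lengths lie in at most $L$ dyadic ranges $[2^k,2^{k+1})$. If there is no such integer, $L(\Omega)=\infty$.
\end{definition}

\begin{theorem}\label{thm:main}
Assume that $\sum_{\omega\in\Omega}\one_\omega\lesssim1$ and that the $\chi_\omega$ are adapted. If $p,q\in[2,\infty]$ and $1<r<\infty$, then
\[
\|S_\Omega(f,g)\|_r\lesssim L(\Omega)^{1/2}\,\|f\|_p\|g\|_q .
\]
Moreover $\|S_\Omega(f,g)\|_1\lesssim L(\Omega)\|f\|_2\|g\|_2$.
\end{theorem}

\begin{theorem}\label{thm:lower}
\textup{(i)} Let $p,q\in[1,\infty]$ and let $\Omega$ be any countable collection. Its intervals can be translated so that their doubles are disjoint and
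\[
\|S_\Omega\|_{L^p\times L^q\to L^r}\gtrsim L(\Omega)^{1/2}
\]
for all bounded symbols $\chi_\omega$ supported in $\omega$ and equal to $1$ on $\frac12\omega$.

\textup{(ii)} Let the $\chi_\omega$ be the rescaled copies of a bounded function $\chi$ on $[-\frac12,\frac12]$ with $\int\chi\ne0$. For every $N$ there are $N$ intervals with disjoint doubles such that $\|S_\Omega\|_{L^2\times L^2\to L^1}\gtrsim\log N$.
\end{theorem}

For $N\geq2$ intervals one has $L(\Omega)\lesssim\log N$, and the lengths $2,4,\dots,2^N$ give $L(\Omega)\simeq\log N$. The best constant for $N$ disjoint intervals and $p,q\ge2$ is therefore of order $\sqrt{\log N}$ if $1<r<\infty$, and $\log N$ if $r=1$. Theorem \ref{thm:BS} corresponds to $L(\Omega)\simeq1$. A family of lengths gives a bounded square function for every disjoint arrangement if and only if it meets finitely many dyadic ranges.

Theorem \ref{thm:lower} includes $\chi_\omega=\one_\omega$, so the non-smooth inequality fails as well, for all exponents. We do not prove upper bounds for non-smooth cutoffs.

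The proof of Theorem \ref{thm:main} replaces tiles by a random walk with band-limited steps, for which orthogonality along stopping times is exact. For $r\le2$ we then argue in the spirit of the rows and columns of Benea and Bernicot \cite{BB,B2}. For $r>2$ the main tool is a matrix Carleson embedding in which coordinates appear and disappear. Its resolvent Bellman function, and the extrapolation in the parameter of the resolvent, adapt ideas from \cite{NTV,CT}. The idea of telescoping the trace of a fractional power of a Gram matrix comes from recent work on the triangular Hilbert transform \cite{O}. No theorem from these papers is used.

Part 1 proves Theorem \ref{thm:main}. Part 2 proves Theorem \ref{thm:lower} and gives an application to bilinear pseudo-differential operators.

\section{Notation}

We write $e_\eta(x)=e^{2\pi i\eta x}$, and $c_\omega$ for the centre of $\omega$. The formula
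\[
T_\omega(f,g)(x)=\int f(x-t)g(x+t)\check\chi_\omega(t)\,dt
\]
defines $T_\omega$ on $L^p\times L^q$ for $p,q\geq2$ and smooth $\chi_\omega$. Implicit constants may depend on the exponents, the constants $C_j$ and the overlap of $\Omega$.

For a positive semidefinite matrix $C$ we put $C[v]=\langle Cv,v\rangle$ if $v$ is a vector, and $C[A]=\tr(CAA^*)$ if $A$ is a matrix. Thus $C[A]$ is the sum of $C[v]$ over the columns of $A$. Norms and inner products of matrices are Hilbert--Schmidt unless stated otherwise. The coordinate vectors are $\delta_i$.

\part{Boundedness of the square functions}

We may assume that $\Omega$ is finite. A collection of intervals with bounded overlap is a bounded union of disjoint collections, so we may assume that it is disjoint. Let $L=L(\Omega)$. We treat separately the discarded intervals and the remaining ones.

Take a Whitney partition of unity $(\zeta_a)$ of $(-\frac12,\frac12)$, adapted to intervals $J_a$ with $20J_a\subset(-\frac12,\frac12)$ and $\sum|J_a|\lesssim1$. Since $\chi_\omega$ vanishes at the endpoints of $\omega$, the function $|J_a|^{-1}\chi_\omega\,\zeta_a((\cdot-c_\omega)/|\omega|)$ is adapted to $c_\omega+|\omega|J_a$. After summing in $a$ and dilating, we may therefore assume that \emph{the intervals $20\omega$ are disjoint} and that
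\[
\Omega=\bigcup_{k=0}^K\Omega_k,\qquad \Omega_k=\{\omega\in\Omega:2^{k-1}<|\omega|\le2^k\}.
\]
Write $S_k=S_{\Omega_k}(f,g)$. We are in one of two cases:
\begin{itemize}
\item[(I)] at most $2L$ of the $\Omega_k$ are nonempty;
\item[(II)] $\#\Omega\le N:=2^L$.
\end{itemize}

\begin{proposition}\label{prop:two}
For $2<p\le\infty$ and $q=2$, with a constant independent of $p$,
\[
\|S_\Omega(f,g)\|_r\lesssim (1-2/p)^{-1/2}L^{1/2}\|f\|_p\|g\|_2 .
\]
Moreover $\|S_\Omega(f,g)\|_1\lesssim L\|f\|_2\|g\|_2$.
\end{proposition}

\begin{proposition}\label{prop:large}
If $2<r<\infty$, $|f|\le1$ and $|g|\le\one_E$ with $|E|<\infty$, then $\|S_\Omega(f,g)\|_r\lesssim L^{1/2}|E|^{1/r}$.
\end{proposition}

These imply Theorem \ref{thm:main}. Indeed, Marcinkiewicz interpolation in $g$ turns Proposition \ref{prop:large} into a bound from $L^\infty\times L^r$ to $L^r$. By symmetry between $f$ and $g$, the bound $L^{1/2}$ then holds whenever $(1/p,1/q)$ is on the boundary of $[0,\frac12]^2$ and differs from $(0,0)$ and $(\frac12,\frac12)$. Bilinear complex interpolation gives the interior.

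\section{A random walk with band-limited steps}

Let $\kappa$ be the probability density proportional to $(1+x^2)^{-2}*(\sin(\pi x/2)/x)^4$. Then $\kappa(x)\simeq(1+|x|)^{-4}$, and $\hat\kappa$ is positive on $(-1,1)$ and zero elsewhere. Let $X_0,X_1,\dots$ be independent with density $\kappa$, let $y_0$ be distributed independently according to Lebesgue measure, and put
\[
y_{k+1}=y_k+2^{-k}X_k,\qquad Y=\lim y_k .
\]
We write $\E$ for the integral on this $\sigma$-finite space, and $\E_k$ for the conditional expectation given $\mathcal F_k=\sigma(y_0,\dots,y_k)$. By translation invariance, $Y$ is also Lebesgue distributed and independent of $(X_k)$.

The variable $Y-y_k$ has a density $\phi_k\gtrsim 2^k(1+2^k|\cdot|)^{-4}$. Its Fourier transform $\prod_{l\ge k}\hat\kappa(2^{-l}\xi)$ is $C^2$, positive on $(-2^k,2^k)$ and zero elsewhere. In particular, for $\mathcal F_k$-measurable $\eta$,
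\begin{equation}\label{orth}
\E_k\, e_\eta(Y)=0\qquad\text{if }|\eta|\ge2^k .
\end{equation}

\begin{lemma}\label{bessel}
Let $\tau_i$ be stopping times and let $\eta_i$ be $\mathcal F_{\tau_i}$-measurable. Assume that $|\eta_i-\eta_j|\ge2^{\max(\tau_i,\tau_j)}$ whenever $i\neq j$ and both times are finite. Then, for every random variable $U$,
\[
\E_k\sum_{i:\,k\le\tau_i<\infty}\big|\E_{\tau_i}[U\bar e_{\eta_i}(Y)]\big|^2\le\E_k|U|^2 .
\]
\end{lemma}

\begin{proof}
Let $a_i$ be $\mathcal F_{\tau_i}$-measurable and zero unless $k\le\tau_i<\infty$. Conditioning at time $\max(\tau_i,\tau_j)$ and using \eqref{orth}, we see that the variables $a_ie_{\eta_i}(Y)$ are orthogonal for $\E_k$. Apply Bessel's inequality.
\end{proof}

Put $\langle x\rangle_k=1+2^k|x-y_k|$ and $I_k=[y_k-2^{-k},y_k+2^{-k}]$. The points of $\Lambda_k=2^{k-1}\Z$ will be called \emph{cells}. Let $(\Theta_\eta)_{\eta\in\Lambda_k}$ be Fourier multipliers with sum $\Id$ and symbols adapted to $[\eta-2^{k-1},\eta+2^{k-1}]$, and let $\Theta_J=\sum_{\eta\in J}\Theta_\eta$. For a function $u$ on $\R$ define
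\begin{gather*}
u_k(\eta)=\E_k[(u\bar e_\eta)(Y)]=(\phi_k*(u\bar e_\eta))(y_k),\\
\|u\|_{k,\eta}^2=\E_k|u_{k+1}(\eta)|^2,\qquad
[u]_{k,\eta}=\sup_x\,\langle x\rangle_k^{-4}|\Theta_\eta u(x)| .
\end{gather*}
Lemma \ref{bessel}, applied to four subgrids of $\Lambda_k$, gives for every $c\in\R$
\begin{equation}\label{grid}
\sum_{\eta\in\Lambda_k}\|u\|_{k,\eta+c}^2\le4\,\E_k|u|^2 .
\end{equation}
Since the $20\omega$ are disjoint, it also gives
\begin{equation}\label{rdf}
\E_j\sum_{k\ge j}\sum_{\omega\in\Omega_k}\|u\|_{k,\xi_\omega}^2\le\E_j|u|^2
\end{equation}
whenever $\xi$ and the $\xi_\omega$ are $\mathcal F_j$-measurable and $|\xi_\omega-c_\omega-\xi|\le2^{k+1}$ for $\omega\in\Omega_k$.

\begin{lemma}\label{repro}
Let $s\in\{1,2\}$. Let $\mu$ be supported in $\{|\xi-\eta|\le\frac78 2^{k+s}\}$, with $|\mu^{(j)}|\lesssim2^{-jk}$ for $j\le2$. Then
\[
|\mu(D)u(x)|\lesssim\langle x\rangle_k^2\,\big(\E_k|u_{k+s}(\eta)|^2\big)^{1/2}.
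\]
Moreover $[u]_{k,\eta}\lesssim\min(\|u\|_{k,\eta},\E_k|u|)$.
\end{lemma}

\begin{proof}
We have $|\mu(D)u|=|\psi*\phi_{k+s}*(u\bar e_\eta)|$ with $\hat\psi=\mu(\cdot+\eta)/\hat\phi_{k+s}$. By Plancherel, $\int|\psi(t)|^2(1+2^k|t|)^4dt\lesssim2^k$. Given $\mathcal F_k$, the density of $y_{k+s}$ is $\gtrsim2^k\langle y\rangle_k^{-4}$. Cauchy--Schwarz gives the first claim, and hence $[u]_{k,\eta}\lesssim\|u\|_{k,\eta}$. The last bound follows from the decay of the kernel of $\Theta_\eta$ and the lower bound for $\phi_k$.
\end{proof}

\begin{lemma}\label{single}
Let $J\subset\Lambda_k$. For $x\in I_k$,
\begin{equation}\label{s1}
\sum_{\omega\in\Omega_k}|T_\omega(f,\Theta_Ju)(x)|^2\lesssim\|f\|_\infty^2\sum_{\eta\in J}[u]_{k,\eta}^2 .
\end{equation}
For $\omega\in\Omega_k$,
\begin{equation}\label{s2}
\E_k\big[\one_{Y\in I_k}|T_\omega(f,\Theta_Ju)(Y)|^2\big]\lesssim\sum_{\eta\in J}\|f\|_{k,\eta+c_\omega}^2[u]_{k,\eta}^2 .
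\end{equation}
\end{lemma}

\begin{proof}
Suppose that $|h_\eta|\le\gamma_\eta\langle x\rangle_k^6$ and that $h_\eta$ has spectrum within $O(2^k)$ of $a\eta+c$, where $a\in\{1,2\}$ and $c$ are fixed. Multiplying by the band-limited function $\kappa(2^k(x-y_k))^2$ and using Plancherel, we get
\begin{equation}\label{local}
2^k\int\Big|\sum_{\eta\in J} h_\eta\Big|^2\langle x\rangle_k^{-16}dx\lesssim\sum_{\eta\in J}\gamma_\eta^2 .
\end{equation}
The functions $(1+4^kt^2)^4\check\chi_\omega(t)$, $\omega\in\Omega_k$, have disjoint spectra and squared $L^2$ norms $O(2^k)$. Hence, for all $x$ and $h$,
\begin{equation}\label{s0}
\sum_{\omega\in\Omega_k}|T_\omega(f,h)(x)|^2\lesssim2^k\int\frac{|f(x-t)h(x+t)|^2}{(1+2^k|t|)^{16}}\,dt .
\end{equation}
Together with \eqref{local} this proves \eqref{s1}.

The function $h_\eta=T_\omega(f,\Theta_\eta u)$ has spectrum within $2^{k+1}$ of $2\eta+c_\omega$, and involves only the frequencies of $f$ within $2^k$ of $\eta+c_\omega$. Lemma \ref{repro} with $s=1$ gives $|h_\eta|\lesssim\langle x\rangle_k^6\|f\|_{k,\eta+c_\omega}[u]_{k,\eta}$. As $\phi_k\lesssim2^k$, \eqref{s2} follows from \eqref{local}.
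\end{proof}

Finally let
\[
\mathcal S=\sum_k\one_{Y\in I_k}S_k(Y)^2 .
\]
The events $\{Y\in I_k\}$ are independent of $Y$ and have a common probability $c>0$. So $\mathcal S\le S_\Omega(f,g)(Y)^2$ and $\E[\mathcal S\,|\,Y]=c\,S_\Omega(f,g)(Y)^2$. It follows that
\begin{equation}\label{transfer}
\|S_\Omega(f,g)\|_r^r\le c^{-\max(1,r/2)}\,\E\,\mathcal S^{r/2}.
\end{equation}

\section{The limiting case $q=2$}

We use Burkholder's inequality \cite[Theorem 20.1]{Bu}: for nonnegative variables $z_k$ and $0<s\le1$,
\begin{equation}\label{burk}
\E\Big(\sum z_k\Big)^s\le2\,\E\Big(\sum\E_kz_k\Big)^s .
\end{equation}
This and Doob's inequality hold on our space, as one sees by fixing $y_0$.

\begin{proof}[Proof of Proposition \ref{prop:two}]
By \eqref{transfer}, \eqref{burk} and \eqref{s2},
\begin{equation}\label{Q}
\|S_\Omega(f,g)\|_r^r\lesssim\E\,\mathcal Q^{r/2},\qquad
\mathcal Q=\sum_k\sum_{\omega\in\Omega_k}\sum_{\eta\in\Lambda_k}\|f\|_{k,\eta+c_\omega}^2[g]_{k,\eta}^2 .
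\end{equation}
Let $F=\sup_k\E_k|f|^2$, so that $\|F\|_{p/2}\le(1-2/p)^{-1}\|f\|_p^2$. By H\"older's inequality, the first claim follows if $\E\mathcal Q^{r/2}\lesssim\E(FW)^{r/2}$ for some $W\geq0$ with $\E W\lesssim L\|g\|_2^2$.

In case (I), \eqref{grid} bounds the $k$-th term of $\mathcal Q$ by $C\,\E_k|f|^2\,\E_k|g|^2$. We take $W=\sum_{\Omega_k\ne\emptyset}\E_k|g|^2$.

In case (II), the terms with $[g]_{k,\eta}^2\le N^{-1}\E_k|g|^2$ contribute at most $CFW_0$, where $W_0=N^{-1}\sum_k\#\Omega_k\,\E_k|g|^2$ and $\E W_0\le\|g\|_2^2$. For any other term, choose $\lambda\in2^{\Z}$ with $\lambda<[g]_{k,\eta}\le2\lambda$. Put
\[
g^\lambda=g\,\one_{c\lambda<|g|\le N\lambda/c}.
\]
Since $\E_k|g|^2\le4N\lambda^2$, we have $\E_k|g-g^\lambda|\le5c\lambda$. So $[g^\lambda]_{k,\eta}>\lambda/2$ if the constant $c$ is small.

For each $\lambda$ we select frequencies as follows. At the times $k=0,\dots,K$, go through the finitely many cells with $[g^\lambda]_{k,\eta}>\lambda/2$, and select each one that is at distance at least $2^{k+1}$ from all frequencies selected before. Let $\eta_i$ be the selected frequencies, $b_i$ their selection times and $n_\lambda$ their number. Lemmas \ref{repro} and \ref{bessel}, with $\tau_i=b_i+1$, give $\lambda^2\E n_\lambda\lesssim\|g^\lambda\|_2^2$. Thus $W_1=\sum_\lambda\lambda^2n_\lambda$ satisfies $\E W_1\lesssim L\|g\|_2^2$.

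The remaining part of $\mathcal Q$ is at most
\[
4\sum_\lambda\lambda^2\sum_i\Bigg(\sum_{k\ge b_i}\sum_{\omega\in\Omega_k}\ \sum_{\eta\in\Lambda_k,\ |\eta-\eta_i|<2^{k+1}}\|f\|_{k,\eta+c_\omega}^2\Bigg).
\]
The innermost sum has at most eight terms. By \eqref{rdf}, the conditional expectation of the bracket at time $b_i$ is at most $8F$. Group the terms according to $b_i$ and apply \eqref{burk}. This proves the first claim, with $W=W_0+W_1$.

Now let $p=q=2$. Applied to one scale, \eqref{Q} gives $\|S_k\|_1\lesssim\|f\|_2\|g\|_2$, which settles case (I). For $\omega\in\Omega_k$, the decay of $\check\chi_\omega$ bounds the average of $|T_\omega(f,g)|$ on $[x-2^{-k},x+2^{-k}]$ by $C(\phi_k*|f|)(x)(\phi_k*|g|)(x)$. Hence $\|T_\omega(f,g)\|_{2/3}\lesssim\|f\|_1\|g\|_2$, and in case (II)
\[
\|S_\Omega(f,g)\|_{2/3}\lesssim N^{3/2}\|f\|_1\|g\|_2 .
\]
Fix $g$, linearize $S_\Omega$ with random signs, and interpolate with the first claim; the Riesz--Thorin theorem holds for target exponents below $1$ \cite{CZ}. Take $\vartheta=1/(4L)$ and $\frac12=\frac{1-\vartheta}p+\vartheta$. Then $(1-2/p)^{-1}\le4L$ and $N^{\vartheta}\lesssim1$, which gives the bound $CL$.
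\end{proof}

\section{Reduction to model sums for $r>2$}

In this section and the next, $|f|\le1$, $|g|\le\one_E$ and $m=r/2>1$. By \eqref{s0}, $S_k^2\lesssim\phi_k*\one_E$. The triangle inequality in $L^m$ then proves Proposition \ref{prop:large} in case (I). From now on we are in case (II).

\subsection{Selection of frequencies}

Put
\[
\lambda_\ell=2^{\ell/4}N^{-m}\quad(\ell\ge0),\qquad V_k(\eta)=\E_k|g_{k+2}(\eta)-g_k(\eta)|^2 .
\]
We construct \emph{points} $i$, each with a frequency $\eta_i$, a level $\ell$ and a birth time $b_i$. Distances between points are distances between their frequencies, and ``within'' refers to a strict inequality. A point is \emph{isolated} at time $k$ if no other point of its level, born by time $k$, is within $2^{k+2}$ of it.

At each time $k=0,\dots,K$ we treat the levels $\ell=0,1,\dots$ in turn. The \emph{candidates} for level $\ell$ are:
\begin{itemize}
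\item[(a)] the cells $\eta\in\Lambda_k$ with $[g]_{k,\eta}>\lambda_\ell$;
\item[(b)] the frequencies of the non-isolated points of level $\ell-1$;
\item[(c)] the frequencies $\eta_i$ of the isolated points of level $\ell-1$ for which $|g_k(\eta_i)|>\lambda_{\ell-1}$ or $\sum_{b_i\le l\le k}V_l(\eta_i)>\lambda_{\ell-1}^2$.
\end{itemize}
We go through them by type, and then from left to right. A candidate gives birth to a point of level $\ell$ unless a point of level $\ell$ already lies within $2^{k+1}$ of it in case (a), or within $2^{k+3}$ of it in cases (b) and (c).

Only finitely many points are born. Indeed $[g]_{k,\eta}$, $g_k$ and $V_k$ are bounded, so at a given time only (b) can occur at high levels, and (b) halves the number of points, as shown below. The points of each level are numbered in order of birth, so the $b_i$ are stopping times.

Let $t_i\geq b_i$ be the first time at which $i$ is not isolated, or $K+1$ if there is none. Distinct points of the same level satisfy
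\begin{equation}\label{sep}
|\eta_i-\eta_j|\ge2^{t_i+1}.
\end{equation}
If $\max(b_i,b_j)\ge t_i$, this follows from the rule for births. Otherwise it follows from the isolation of $i$ at time $t_i-1$.

\begin{lemma}\label{count}
Let $n_\ell$ be the number of points of level $\ell$, and let $\beta_\ell=\min(1,\lambda_\ell^{-1})$. For $1\le s<\infty$,
\[
\|\lambda_\ell^2n_\ell\|_s\lesssim_s\beta_\ell|E|^{1/s}.
\]
In particular $W=\sum_\ell\lambda_\ell^2n_\ell$ satisfies $\|W\|_m\lesssim L|E|^{1/m}$.
\end{lemma}

\begin{proof}
Suppose that $a_k\ge0$ is adapted and that
\begin{equation}\label{carl}
\E_j\sum_{k\ge j}a_k\lesssim\E_j|g|^2\qquad\text{for all }j.
\end{equation}
Then $\|\sum a_k\|_s\lesssim_s|E|^{1/s}$. For integer $s$ this is Garsia's lemma: use $(\sum a_k)^s\le s\sum_ka_k(\sum_{l\ge k}a_l)^{s-1}$, the bound $|g|\le1$, and induction. Other $s$ follow by H\"older's inequality.

By \eqref{sep}, Lemma \ref{bessel} applies to the points of one level, with any stopping times whose finite values lie in $[b_i,t_i+1]$. This gives \eqref{carl} for the following three sequences, formed with the points of level $\ell$.
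\begin{itemize}
\item $\lambda_\ell^2$ times the number of births of type (a) at time $k$. Use Lemma \ref{repro} and $\tau_i=b_i+1$.
\item $\lambda_\ell^2$ times the number of points for which $k$ is the first time in $[b_i,t_i)$ with $|g_k(\eta_i)|>\lambda_\ell$. Use this first time as $\tau_i$.
\item $\sum_{i:\,b_i\le k<t_i}V_k(\eta_i)$. By orthogonality of martingale differences, the left side of \eqref{carl} is at most $2\,\E_j\sum_{t_i>j}|g_{t_i+1}(\eta_i)|^2$.
\end{itemize}
Let $\mathcal V$ be the sum of the third sequence. The variance condition in (c) creates at most $\min(\lambda_\ell^{-2}\mathcal V,\lambda_\ell^{-4}\mathcal V^2)$ points of level $\ell+1$. The first two sequences vanish when $\lambda_\ell$ exceeds a constant. So the number $n'_\ell$ of births of types (a) and (c) satisfies
\[
\|\lambda_\ell^2n'_\ell\|_s\lesssim\beta_\ell^2|E|^{1/s}.
\]
A point of type (b) born at time $k$ has two points of level $\ell-1$ within $2^{k+2}$ of it. These neighbourhoods are disjoint for different points of type (b), by the rule for births. Hence $n_\ell\le n'_\ell+n_{\ell-1}/2$, that is,
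\[
\lambda_\ell^2n_\ell\le\lambda_\ell^2n_\ell'+2^{-1/2}\lambda_{\ell-1}^2n_{\ell-1}.
\]
Since $\beta_{\ell-1}\le2^{1/4}\beta_\ell$, the lemma follows by induction on $\ell$.
\end{proof}

A point of level $\ell$ is \emph{alive} at time $k\in[b_i,K]$ if no other point of level at least $\ell$, born by time $k$, is within $2^{k+3}$ of it. The times at which $i$ is alive form an interval $[b_i,d_i)$, possibly empty, where $d_i\le t_i$ is a stopping time. The points alive at time $k$ are $2^{k+3}$-separated. None of them is a candidate for the next level, so for $i$ of level $\ell$ alive at time $k$,
\begin{equation}\label{alive}
|g_k(\eta_i)|\le\lambda_\ell,\qquad \sum_{b_i\le l\le k}V_l(\eta_i)\le\lambda_\ell^2 .
\end{equation}

Call a cell $\eta\in\Lambda_k$ \emph{covered} if it is within $3\cdot2^k$ of a point alive at time $k$. An uncovered cell is \emph{small} if $[g]_{k,\eta}\le\lambda_0$, and \emph{exceptional} otherwise.

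\begin{lemma}\label{exc}
The sum of $[g]_{k,\eta}^2$ over all $k$ and all exceptional cells is $O(W)$.
\end{lemma}

\begin{proof}
Let $\eta$ be exceptional, with $\lambda_\ell<[g]_{k,\eta}\le\lambda_{\ell+1}$. Consider the points of level at least $\ell$, born by time $k$, within $18\cdot2^k$ of $\eta$. By (a), one of them is within $2^{k+1}$ of $\eta$.

We claim that this set has diameter at least $2^k$. Otherwise, let $i$ be an element of maximal level. It is within $3\cdot2^k$ of $\eta$, and every point of level at least $\ell$ within $2^{k+3}$ of it belongs to the set. So no point of higher level is within $2^{k+3}$ of $i$. By (b), $i$ is isolated, and is therefore the only element of its level in the set. Thus $i$ is alive and $\eta$ is covered, a contradiction.

Let $X$ be the final set of frequencies of level at least $\ell$. By the claim, the gaps $G$ between consecutive elements of $X$ that lie within $18\cdot2^k$ of $\eta$ have total length at least $2^k$. The number of exceptional pairs $(k,\eta)$ with this value of $\ell$ is therefore
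\[
\lesssim\sum_G\ \sum_{k:\ 36\cdot2^k\ge|G|}2^{-k}|G|\lesssim\#X\le\sum_{\ell'\ge\ell}n_{\ell'} .
\]
Multiply by $\lambda_{\ell+1}^2$ and sum over $\ell$.
\end{proof}

\subsection{The model sums}

Let $J_k$ be the set of small cells at time $k$, and write
\[
g=g^{(k)}+\Theta_{\Lambda_k\setminus J_k}(g-g^{(k)})+\Theta_{J_k}g,\qquad
g^{(k)}=\sum_{i\text{ alive at }k}g_k(\eta_i)e_{\eta_i}.
\]
Here we used that $\Theta_\eta g^{(k)}=0$ for uncovered cells. We insert this decomposition in the $k$-th term of $\mathcal S$.

If $\eta$ is covered by $\eta_i$, then $\Theta_\eta$ annihilates the other terms of $g^{(k)}$. Lemma \ref{repro} with $s=2$ gives $[g-g^{(k)}]_{k,\eta}^2\lesssim V_k(\eta_i)$. By \eqref{s1}, \eqref{alive} and Lemma \ref{exc}, the middle terms contribute $O(W)$ to $\mathcal S$.

The variable $\one_{Y\in I_k}|T_\omega(f,\Theta_{J_k}g)(Y)|^2$ is $O(1)$, by \eqref{s1} and \eqref{grid}. On small cells $[g]^2_{k,\eta}\lesssim\lambda_0\E_k|g|$, so by \eqref{s2} its integral is $O(\lambda_0|E|)$. The last terms therefore contribute at most $CN(\lambda_0|E|)^{1/m}=C|E|^{1/m}$ in $L^m$.

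For the first term, note that $T_\omega(f,e_\eta)=e_{2\eta}\,\chi_\omega(D)(f\bar e_\eta)$. Define $\mathcal F_k$-measurable positive matrices, indexed by the points born by time $k$, by
\[
C_k[c]=\sum_{\omega\in\Omega_k}\Big\|f\sum_ic_i\bar e_{\eta_i}\Big\|_{k,c_\omega}^2,\qquad
G_k[c]=\E_k\Big|\sum_ic_i\bar e_{\eta_i}(Y)\Big|^2 ,
\]
where $c$ is a constant vector. By \eqref{rdf}, on these points,
\begin{equation}\label{CG}
\sum_{l\ge k}\E_kC_l\le G_k .
\end{equation}
Let $v_k^\ell$ have entries $g_k(\eta_i)e_{2\eta_i}(Y)$ at the points of level $\ell$ alive at time $k$, and zero elsewhere. Lemma \ref{repro} with $s=1$ gives
\[
\one_{Y\in I_k}\sum_{\omega\in\Omega_k}|T_\omega(f,g^{(k)})(Y)|^2\lesssim C_k\Big[\sum_\ell v_k^\ell\Big].
\]
By \eqref{transfer} and Lemma \ref{count}, Proposition \ref{prop:large} is reduced to
\begin{equation}\label{goal}
\sum_{\ell,\ell'}\|\Sigma_{\ell\ell'}\|_m\lesssim L|E|^{1/m},\qquad
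\Sigma_{\ell\ell'}=\sum_k\langle C_kv_k^\ell,v_k^{\ell'}\rangle .
\end{equation}

\section{Estimates for the model sums}

\subsection{A matrix embedding}

Fix a level $\ell$, and write $\lambda=\lambda_\ell$ and $n=n_\ell$. Let $\PP_k$ be the set of points of this level born by time $k$, and $\A_k$ the set of those alive at time $k$. Thus $\A_{K+1}=\emptyset$. In this subsection $C_k$ and $G_k$ are restricted to $\PP_k$. By \eqref{CG},
\begin{equation}\label{trace}
\E\sum_k\tr C_k\le\E n .
\end{equation}
By \eqref{orth} and \eqref{sep},
\begin{equation}\label{decouple}
G_k\delta_i=\delta_i\quad\text{and}\quad G_{k+1}\delta_i=\delta_i\qquad\text{for }i\in\A_k .
\end{equation}
Let $D_k$ and $\mathsf V_k$ be the diagonal matrices with entries $g_k(\eta_i)/\lambda$ and $V_k(\eta_i)/\lambda^2$ on $\A_k$, and zero elsewhere. By \eqref{alive}, $D_k$ is a contraction and $\sum_k\mathsf V_k\le\Id$.

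\begin{proposition}\label{embed}
Let $R_k\geq0$ on $\PP_k$ and $Z_k\geq0$ on $\A_k$ be adapted matrices, $0\le k\le K+1$. Assume that, after restriction to $\A_k$,
\[
R_k\le\Id,\qquad R_{k+1}\le\Id,\qquad \E_kR_{k+1}\le R_k+Z_k .
\]
Let $\bar n\ge\E n$ and
\[
H\ge\E\sum_k\tr Z_k+\E\sum_i\max_{b_i\le k\le d_i}R_k(i,i)
\]
be positive numbers. Then, for $0<\epsilon<1$,
\[
\E\sum_k\tr(C_kD_kR_kD_k^*)\lesssim_\epsilon H^{1-\epsilon}\,\bar n^{\epsilon}.
\]
\end{proposition}

\begin{proof}
By \eqref{trace} we may assume that $\theta:=H/\bar n\le1$. Replace $R_k$ by $R_k+\theta\Id$. This increases the left side, and the quantity bounded by $H$ is now bounded by $2H$. Let $\rho_k$ and $\rho_k'$ be the restrictions of $R_k$ and $R_{k+1}$ to $\A_k$. Their spectra lie in $[\theta,2]$. Put
\[
a_k=\rho_k^{1/2},\qquad a_k'=(\rho_k')^{1/2},\qquad \dot a_k=a_k'-a_k,\qquad A_k=D_ka_k .
\]
We must bound $\E\sum_kC_k[A_k]$. Fix $\sigma\in(0,1)$ with $\sigma^2\ge1-\epsilon$.

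\medskip\noindent\emph{Step 1: the variation of $a_k$.}
For $0<x,y\le2$, Taylor's formula gives
\[
(\sqrt x-\sqrt y)^2\lesssim_\sigma x^\sigma+\sigma x^{\sigma-1}(y-x)-y^\sigma .
\]
Apply this to the eigenvalues of $\rho_k$ and $\rho'_k$, and sum against the squared inner products of the eigenvectors. Taking $\E_k$, we get
\[
\E_k\|\dot a_k\|^2\lesssim\tr\rho_k^\sigma-\E_k\tr(\rho'_k)^\sigma+\theta^{\sigma-1}\tr Z_k .
\]
The trace of the $\sigma$-th power of a positive matrix increases when off-diagonal blocks are erased, by concavity. It decreases on passing to a principal submatrix, by interlacing. Hence
\[
\tr\rho_{k+1}^\sigma\le\tr(\rho_k')^\sigma+\theta^{\sigma-1}\sum_{i\in\A_{k+1}\setminus\A_k}R_{k+1}(i,i),
\]
and likewise $\tr\rho_0^\sigma\le\theta^{\sigma-1}\tr\rho_0$. Summing in $k$,
\begin{equation}\label{fisher}
\E\sum_k\|\dot a_k\|^2\lesssim\theta^{\sigma-1}H=\theta^\sigma\bar n .
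\end{equation}

\medskip\noindent\emph{Step 2: the Bellman function.}
Let $\Pi_k$ be the coordinate projection on $\A_k$. On $\PP_k$ define
\[
\Gamma_k=\sum_{l\ge k}\E_k(C_l+\mathsf V_l),\qquad Q_k=G_k+\Id+\Pi_k .
\]
Then $0\le\Gamma_k\le Q_k$ by \eqref{CG}, and $Q_k\Pi_k=3\Pi_k$ by \eqref{decouple}. We extend $A_k$ by zero rows to $\PP_k$. For $0<z\le\frac12$ put
\[
\Psi_k=\min_U\big\{Q_k[A_k-U]+z\Gamma_k[U]\big\}.
\]
The minimizer is
\begin{equation}\label{resolvent}
U_k(z)=(Q_k+z\Gamma_k)^{-1}Q_kA_k .
\end{equation}
Let $B_k=\Pi_k\big(Q_k-Q_k(Q_k+z\Gamma_k)^{-1}Q_k\big)\Pi_k$. Then
\begin{equation}\label{B}
\Psi_k=B_k[A_k],\qquad 0\le B_k\le3\Id,\qquad B_kA_k=3\Pi_k(A_k-U_k).
\end{equation}
We claim that
\begin{equation}\label{step}
zC_k[U_k]\le\Psi_k-\E_k\Psi_{k+1}+\frac Cz\,\E_k\Big(\tr Z_k+\mathsf V_k[a_k]+\|\dot a_k\|^2+\gamma_k\Big),
\end{equation}
where $\gamma_k$ is the sum of $R_{k+1}(i,i)$ over the symmetric difference of $\A_k$ and $\A_{k+1}$.

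To prove it, fix $k$ and omit it from $a,a',\dot a,A,B,D,U,\mathsf V$. Let $\Delta$ be diagonal on $\A_k$, with entry $(g_{k+1}(\eta_i)-g_k(\eta_i))/\lambda$ when this has modulus at most $2$, and entry $0$ otherwise. The untruncated increments have conditional mean zero, so entrywise
\begin{equation}\label{Delta}
\E_k|\Delta|^2\le\mathsf V,\qquad|\E_k\Delta|\le\mathsf V .
\end{equation}
By \eqref{alive}, $D+\Delta=D_{k+1}$ on $\A_k\cap\A_{k+1}$. Put $A'=(D+\Delta)a'$, and let $Q'=G_{k+1}+\Id+\Pi_k$ on $\PP_k$. We first show that
\begin{equation}\label{compete}
\Psi_{k+1}\le Q'[A'-U]+z\Gamma_{k+1}[U]+C\gamma_k .
\end{equation}

By block Cholesky factorization, $R_{k+1}=\tilde a\tilde a^*$ on $\A_k\cup\A_{k+1}$, where the rows of $\tilde a$ in $\A_k$ are those of $a'$ followed by zeros. Since $\Psi_{k+1}$ depends on $A_{k+1}$ only through $A_{k+1}A_{k+1}^*$, we may replace $A_{k+1}$ by $\tilde A=D_{k+1}\tilde a$. We take $U$, padded with zeros, as a competitor, and compare $Q_{k+1}[\tilde A-U]$ with $Q'[A'-U]$. By \eqref{decouple}, each row in $\A_k\cup\A_{k+1}$ contributes separately.
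\begin{itemize}
\item A point $i\in\A_{k+1}\setminus\A_k$ is born at time $k+1$. So $U_i=0$, and its row contributes at most $3R_{k+1}(i,i)$.
\item A row $i\in\A_k\setminus\A_{k+1}$ contributes $2|U_i|^2\le3|A_i'-U_i|^2+6|A_i'|^2$, and $|A_i'|^2\le9R_{k+1}(i,i)$.
\item The remaining rows contribute the same amount to both forms.
\end{itemize}
This proves \eqref{compete}.

Now $\E_kQ'=Q_k$ and $Q'\Pi_k=3\Pi_k$, and $\E_k\Gamma_{k+1}=\Gamma_k-C_k-\mathsf V$ on $\PP_k$. Using \eqref{B}, we deduce from \eqref{compete} that
\begin{multline}\label{expand}
\E_k\Psi_{k+1}\le\Psi_k-zC_k[U]-z\mathsf V[U]\\
+\E_k\big(2\operatorname{Re}\langle BA,A'-A\rangle+3\|A'-A\|^2+C\gamma_k\big).
\end{multline}
We have $A'-A=D\dot a+\Delta a+\Delta\dot a$. Put $X^2=\mathsf V[a]+\E_k\|\dot a\|^2$. Then $\E_k\|A'-A\|^2\lesssim X^2$. Since $B\ge0$,
\[
\E_k\,2\operatorname{Re}\langle BDa,D\dot a\rangle\le\E_k\tr\big(BD(\rho_k'-\rho_k)D^*\big)\le3\tr Z_k .
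\]
By \eqref{Delta} and \eqref{B},
\[
|\E_k\langle BA,\Delta a+\Delta\dot a\rangle|\le2\,\mathsf V[BA]^{1/2}X\le6\big(X+\mathsf V[U]^{1/2}\big)X .
\]
Twice this is at most $z\mathsf V[U]+CX^2/z$. Inserting these bounds in \eqref{expand} gives \eqref{step}.

We sum \eqref{step} in $k$. Each point enters and leaves $\A_k$ at most once, $\sum_k\mathsf V_k\le\Id$, and $\Psi_0\le3\tr\rho_0$. With \eqref{fisher} we obtain
\begin{equation}\label{real}
\E\sum_kC_k[U_k(z)]\lesssim z^{-2}\theta^\sigma\bar n\qquad(0<z\le\tfrac12).
\end{equation}

\medskip\noindent\emph{Step 3: passage to $z=0$.}
Formula \eqref{resolvent} can be written
\[
U_k(z)=Q_k^{-1/2}\big(\Id+zQ_k^{-1/2}\Gamma_kQ_k^{-1/2}\big)^{-1}Q_k^{1/2}A_k .
\]
This makes sense for complex $|z|<1$. Since $Q_k\geq\Id$ and $Q_k^{1/2}A_k=\sqrt3A_k$, its operator norm is at most $\sqrt6/(1-|z|)$. By \eqref{trace}, $\Xi(z)=(C_k^{1/2}U_k(z))_k$ is a holomorphic function with values in a Hilbert space, and
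\[
\|\Xi(z)\|^2=\E\sum_kC_k[U_k(z)]\le24\,\bar n\qquad(|z|\le\tfrac12).
\]
Consider the disc $\{|z|<\frac12\}$ slit along $[z_0,\frac12]$. The harmonic measure of the slit seen from $0$ tends to $1$ as $z_0\downarrow0$. Fix $z_0$ so that it is at least $\sigma$. Since $\log\|\Xi\|$ is subharmonic, \eqref{real} gives
\[
\|\Xi(0)\|^2\lesssim_\sigma\theta^{\sigma^2}\bar n\le H^{1-\epsilon}\bar n^\epsilon .
\]
As $U_k(0)=A_k$, the proposition is proved.
\end{proof}

\subsection{Proof of Proposition \ref{prop:large}}

It remains to prove \eqref{goal}. Write $\varepsilon_i=e_{2\eta_i}(Y)$, with $\varepsilon_i=0$ if the point $i$ is never born. By \eqref{orth} and \eqref{sep}, the family $(\varepsilon_i)_{i\in\A_k}$ is orthonormal for both $\E_k$ and $\E_{k+1}$.

\medskip\noindent\emph{One level.}
Let $w$ be the indicator of an event of finite measure, and put $R_k(i,j)=\E_k[w\varepsilon_i\bar\varepsilon_j]$. The hypotheses of Proposition \ref{embed} hold with $Z_k=0$, and
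\[
\E[w\Sigma_{\ell\ell}]=\lambda_\ell^2\,\E\sum_k\tr(C_kD_kR_kD_k^*).
\]
We may take $H=\E[n_\ell\sup_k\E_kw]\lesssim_s\|n_\ell\|_s(\E w)^{1-1/s}$, for any $1<s<\infty$. With Lemma \ref{count}, this gives
\[
\E[w\Sigma_{\ell\ell}]\lesssim_\alpha\beta_\ell|E|^\alpha(\E w)^{1-\alpha}
\]
for arbitrarily small $\alpha>0$. This is a bound for $\Sigma_{\ell\ell}$ in weak $L^{1/\alpha}$. Also $\E\Sigma_{\ell\ell}\lesssim\beta_\ell|E|$, by orthonormality and \eqref{trace}. Therefore
\begin{equation}\label{diag}
\|\Sigma_{\ell\ell}\|_s\lesssim_s\beta_\ell|E|^{1/s}\qquad(1\le s<\infty).
\end{equation}

\medskip\noindent\emph{Two levels.}
Let $\ell<\ell'$. We use $i$ for points of level $\ell$ and $j$ for points of level $\ell'$, and write $\A'_k$ for the set of the latter alive at time $k$. Let $|w|\le1$. Define vectors $h_k^j$ and matrices $R_k$ on $\PP_k$ by
\[
h_k^j(i)=\E_k[w\varepsilon_i\bar\varepsilon_j],\qquad R_k=\sum_{j\in\A_k'}h_k^j(h_k^j)^* .
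\]
Then
\[
\E[w\Sigma_{\ell\ell'}]=\lambda_\ell\,\E\sum_k\sum_{j\in\A'_k}\overline{g_k(\eta_j)}\,\langle C_kD_kh_k^j,\delta_j\rangle .
\]
By Cauchy--Schwarz, \eqref{alive} and \eqref{trace} at level $\ell'$,
\begin{equation}\label{cs}
|\E[w\Sigma_{\ell\ell'}]|\le\lambda_\ell\lambda_{\ell'}(\E n_{\ell'})^{1/2}\Big(\E\sum_k\tr(C_kD_kR_kD_k^*)\Big)^{1/2}.
\end{equation}
The matrix of multiplication by $w$ between two orthonormal families is a contraction. So $R_k$ and $R_{k+1}$ are at most $\Id$ on $\A_k$. We may take, on $\A_k$,
\[
Z_k=\E_k\Big(\sum_{j\in\A_k'}(h_{k+1}^j-h_k^j)(h_{k+1}^j-h_k^j)^*+\sum_{j:\,b_j=k+1}h_{k+1}^j(h_{k+1}^j)^*\Big).
\]
Each $h_k^j(i)$ is a martingale in $k$, and it enters the condition on $H$ only up to time $d_i$. By orthogonality of martingale differences and Doob's inequality, the quantity to be bounded by $H$ is at most
\[
C\sum_j\E\sum_i|h^j_{d_i}(i)|^2\le C\sum_j\E|w\bar\varepsilon_j|^2\le C\,\E n_{\ell'} .
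\]
Here we used Lemma \ref{bessel} with the times $d_i$ and the frequencies $-2\eta_i$, which \eqref{sep} permits.

By Lemma \ref{count} we can apply Proposition \ref{embed} with $\epsilon=\frac12$, $H=C\lambda_{\ell'}^{-2}|E|$ and $\bar n=C\lambda_\ell^{-2}|E|$. Taking the supremum over $w$ in \eqref{cs}, we find
\begin{equation}\label{cross}
\|\Sigma_{\ell\ell'}\|_1\lesssim(\lambda_\ell/\lambda_{\ell'})^{1/2}|E| .
\end{equation}

\medskip\noindent\emph{Conclusion.}
Since $|\Sigma_{\ell\ell'}|^2\le\Sigma_{\ell\ell}\Sigma_{\ell'\ell'}$, H\"older's inequality between \eqref{cross} and \eqref{diag} with $s=2m$ gives
\[
\|\Sigma_{\ell\ell'}\|_m\lesssim\big(2^{-|\ell-\ell'|}\beta_\ell\beta_{\ell'}\big)^{c}|E|^{1/m}
\]
for some $c=c(m)>0$. As $\sum_\ell\beta_\ell^c\lesssim L$, this proves \eqref{goal}. The proofs of Proposition \ref{prop:large} and Theorem \ref{thm:main} are complete.\qed

\part{Optimality and applications}

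\section{Proof of Theorem \ref{thm:lower}}

\subsection{Prescribed lengths}

It is enough to treat finite collections. Indeed, if $L(\Omega)<\infty$, some finite subcollection has the same value of $L$. If $L(\Omega)=\infty$, there are disjoint finite subcollections with $L\to\infty$. Translating a whole configuration amounts to modulating $f$, so different configurations, and all unused intervals, can be placed far apart.

We may also assume that $L(\Omega)>8$, since one interval already gives a norm $\gtrsim1$. Let $h$ be the largest integer with $8h<L(\Omega)$.

\medskip\noindent\emph{The scales.}
Go through the dyadic ranges in increasing order, and close a group of ranges as soon as it contains at least $12^h$ intervals. At least $8h$ groups are closed. Otherwise, keeping only the last range of each closed group would discard at most $8h\cdot12^h\le2^{8h}$ intervals, and we would have $L(\Omega)\le8h$.

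Retain every eighth group. We obtain $h$ groups and numbers $\nu_1<\dots<\nu_h$ such that the lengths in the $k$-th group lie in $[16\nu_k,\nu_{k+1}/8]$, with $\nu_{h+1}=\infty$. In particular $\nu_{k+1}\ge128\nu_k$.

\medskip\noindent\emph{The functions.}
Let $M$ be larger than ten times every length, and put $z_j=e_{\nu_j}(x)$. For $\tau\in\{\pm1\}^h$ let $\mu_\tau=M\sum_j2^{j-1}(1-\tau_1\cdots\tau_j)$, and define
\[
f=\sum_\tau e_{\mu_\tau}\prod_{j=1}^h\frac{1+\tau_jz_j}2,\qquad
g=\sum_{\tau'}e_{2^h\mu_{\tau'}}\prod_{j=1}^h\frac{1+\tau_j'z_j}2 .
\]
As in the Rudin--Shapiro construction, $f$ is the sum of the two entries of $O_h\cdots O_1\binom10$, where
\[
O_j=\frac12\begin{pmatrix}1&0\\0&e_{2^jM}\end{pmatrix}\begin{pmatrix}1+z_j&1-z_j\\1-z_j&1+z_j\end{pmatrix}
\]
is unitary. So $|f|\le\sqrt2$, and likewise $|g|\le\sqrt2$. The numbers $\mu_\tau-2^h\mu_{\tau'}$ are distinct multiples of $M$. The differences $\xi-\eta$ between frequencies of $f$ and of $g$ are
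\[
\mu_\tau-2^h\mu_{\tau'}+\sum_j\epsilon_j\nu_j,\qquad\epsilon_j\in\{-1,0,1\}.
\]

\medskip\noindent\emph{The intervals.}
Let $k(\tau,\tau')$ be the least $k\in\{1,\dots,h\}$ that maximizes $\sum_{j\le k}(\tau_j\tau_j'-\frac14)$. For each pair $(\tau,\tau')$, with $k=k(\tau,\tau')$, and each choice of $(\epsilon_j)_{j>k}$, centre an interval of the $k$-th group at
\[
\mu_\tau-2^h\mu_{\tau'}+\sum_{j>k}\epsilon_j\nu_j .
\]
This uses at most $12^h$ intervals. The centres belonging to one pair are $\nu_{k+1}/2$-separated, so all the doubles are disjoint. Since $\sum_{j\le k}\nu_j<2\nu_k$, every difference $\xi-\eta$ lies in $\frac14\omega$ for the corresponding interval $\omega$. Expanding the products, we find
\begin{equation}\label{Sformula}
S_\Omega(f,g)(x)^2=\sum_{k=1}^h\ \sum_{k(\tau,\tau')=k}P_k^x(\tau,\tau'),
\end{equation}
where
\[
P_k^x(\tau,\tau')=\prod_{j\le k}\frac{|(1+\tau_jz_j)(1+\tau_j'z_j)|^2}{16}\ \prod_{j>k}\frac{2+|1+\tau_j\tau_j'z_j^2|^2}{16}.
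\]
Each factor has sum $1$ over $(\tau_j,\tau_j')$. So $P_k^x$ is a probability, and $S_\Omega(f,g)^2\le h$.

By lacunarity, the mean value $P_k$ of $P_k^x$ in $x$ is the product of the mean values of its factors. Under $P_k$ the signs $\tau_j\tau_j'$ are independent. They equal $1$ with probability $\frac34$ for $j\le k$, and with probability $\frac12$ for $j>k$. The walk defining $k(\tau,\tau')$ therefore has drift $\frac14$ up to time $k$ and drift $-\frac14$ afterwards.

A random walk with positive drift stays positive forever with positive probability. Apply this backwards and forwards from $k$. We get $P_k\{k(\tau,\tau')=k\}\ge c$, with $c>0$ absolute. Hence the mean value of \eqref{Sformula} is at least $ch$, and $S_\Omega(f,g)^2\ge ch/2$ on a set of lower density at least $c/2$.

\medskip\noindent\emph{Localization.}
Let $\varphi\geq0$ be a Schwartz function with spectrum in $[-1,1]$ and $\varphi\ge1$ on $[-2,2]$, and let $\varphi_R=\varphi(\cdot/R)$. For large $R$ we have $T_\omega(\varphi_Rf,\varphi_Rg)=\varphi_R^2T_\omega(f,g)$ for every $\omega$. Thus
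\[
\|S_\Omega(\varphi_Rf,\varphi_Rg)\|_r\gtrsim h^{1/2}R^{1/r}\gtrsim h^{1/2}\|\varphi_Rf\|_p\|\varphi_Rg\|_q .
\]
This proves (i).\qed

\subsection{The case $p=q=2$}

Let $M=4^h$. For each pair of integers $0\le n,n'<M$, put $d=1+|n-n'|$, and place $d$ intervals of length $c/d$ with disjoint doubles in $10(n-Mn')+[-2c,2c]$. Here $c$ is a small constant. There are at most $M^3$ intervals, so it suffices to show that the norm is $\gtrsim h$.

Let $F_0=[0,M)$. The set $F_j$ is made of $3^j$ intervals of length $4^{h-j}$, and $F_{j+1}$ is obtained by removing a random quarter from each of them, independently. With $\varphi$ as above, put
\[
f=\sum_{n\in F_h\cap\Z}\varphi(\cdot-n)e_{10n},\qquad g=\sum_{n'\in F_h\cap\Z}\varphi(\cdot-n')e_{10Mn'} .
\]
Then $\|f\|_2\|g\|_2\lesssim3^h$. An interval $\omega$ attached to $(n,n')$ sees only this pair of terms. If $n,n'\in F_h$ and $x=\frac{n+n'}2+x'$ with $|x'|\le1$, then
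\[
|T_\omega(f,g)(x)|=|\omega|\,\Big|\int\varphi(x'-t)\varphi(x'+t)\big(\check\chi(0)+O(c(1+|t|))\big)\,dt\Big|\gtrsim|\omega| .
\]
So the pair contributes $\gtrsim1/d$ to $S_\Omega(f,g)(x)^2$. Consequently, for each interval $I$ of generation $j$,
\begin{equation}\label{psi}
S_\Omega(f,g)\gtrsim(3/4)^{h-j}\psi_I^{1/2},\qquad\psi_I(x)=|I|^{-1}(u_I*u_I)(2x),
\end{equation}
where $u_I=(4/3)^{h-j}\one_{F_h\cap I}$. The function $\psi_I$ is supported in $I$, and $\int\psi_I=|I|/2$.

Let $\E$ now denote the expectation over the random sets. We claim that $\E\int\psi_I^2\lesssim|I|$, conditionally on $F_j$. Rescale $I$ to $[0,1]$. Then $u_I$ is the last term of a martingale starting from $\one_{[0,1]}$. Its $l$-th difference is a sum of $3^l$ conditionally independent centred functions, whose Fourier transforms are $O(3^{-l}\min(1,4^l/|\xi|))$. The expected fourth power of the $L^4$ norm of its Fourier transform is therefore $O((4/9)^l)$. Summing over $l$ and using Plancherel proves the claim.

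The set $F_{j+s}$ occupies a proportion $(3/4)^s$ of $I$. For a large constant $s$ and $j\le h-s$, Cauchy--Schwarz gives $\E\int_{I\setminus F_{j+s}}\psi_I\ge|I|/4$. By H\"older's inequality and the claim, $\E\int_{I\setminus F_{j+s}}\psi_I^{1/2}\gtrsim|I|$. Summing \eqref{psi} over the $3^j$ intervals $I$,
\[
\E\int_{F_j\setminus F_{j+s}}S_\Omega(f,g)\gtrsim3^h .
\]
Summing over the multiples $j$ of $s$ gives $\E\|S_\Omega(f,g)\|_1\gtrsim h3^h$ for large $h$. This proves (ii).\qed

\section{An application to bilinear pseudo-differential operators}

In \cite{BS}, Theorem \ref{thm:BS} is applied to symbols that decompose along strips of unit width. Theorem \ref{thm:main} allows arbitrary widths. Let $(\omega_n)_{n\ge1}$ be disjoint intervals with adapted cutoffs, and let the $a_n$ be measurable functions. The symbol $\sigma(x,\xi,\eta)=\sum_na_n(x)\chi_{\omega_n}(\xi-\eta)$ defines the operator
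\[
T_\sigma(f,g)=\sum_na_nT_{\omega_n}(f,g).
\]

\begin{corollary}
Let $p,q\in[2,\infty]$ with $1<r<\infty$. If $\gamma>1$, then, uniformly in the intervals,
\[
\|T_\sigma(f,g)\|_r\lesssim_\gamma\Big\|\sum_n|a_n|^2\log^\gamma(n+1)\Big\|_\infty^{1/2}\|f\|_p\|g\|_q .
\]
This fails for $0\le\gamma<1$.
\end{corollary}

\begin{proof}
Split the indices into the blocks $2^j\le\log_2(n+1)<2^{j+1}$. The $j$-th block has $L\le2^{j+1}$. By Cauchy--Schwarz and Theorem \ref{thm:main}, it contributes $O(2^{j(1-\gamma)/2})$ times the right side. This is summable for $\gamma>1$.

For the converse, take $N$ intervals of lengths $2,4,\dots,2^N$, arranged as in Theorem \ref{thm:lower}(i), together with the functions $f,g$ from its proof. Choose $a_n=\overline{T_{\omega_n}(f,g)}/S_\Omega(f,g)$. The inequality would give $\log N\lesssim\log^\gamma N$.
\end{proof}

\end{document}
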